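# One-Bit Beamforming Attains the Line-of-Sight Multicast Capacity of Linear and Planar Arrays to Within a Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

Multicast beamforming is commonly benchmarked against its semidefinite relaxation (SDR), which also gives the multicast capacity. For general channels, the loss in signal-to-noise ratio (SNR) against this benchmark can grow linearly with the number of users. There is no loss for line-of-sight users of a uniform linear array, but that result covers neither planar arrays nor phase-only weights. This paper shows that the loss is bounded in both cases, regardless of the numbers of users and antennas. For a planar array with unrestricted weights, the SNR ratio is at most 9. Our main result concerns one-bit weights. On any linear or rectangular array with at least three elements per axis, the power pattern of every transmit covariance is dominated in all directions, up to an absolute constant, by the pattern of a single ±1 vector. We thereby characterize, up to constants, all lower envelopes of ±1 polynomials in any fixed dimension. Examples show that the main hypotheses cannot be removed.

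**Index terms:** Multicast, transmit beamforming, semidefinite relaxation, one-bit phase shifter, Littlewood polynomial.

## I. Introduction

In physical-layer multicasting, an antenna array sends one message to $K$ users, and the weakest user determines the rate. Finding the best beamformer is NP-hard [1]. The usual remedy is to optimize a transmit covariance of arbitrary rank. This SDR is convex and yields the multicast capacity [2], but its SNR can exceed that of every beamformer by a factor of order $K$ [3]. A bounded rate gap is possible if the weights are redrawn for every symbol [4]. Our interest is in what one fixed weight vector can do.

A much better answer is known for far-field line-of-sight channels. Karipidis, Sidiropoulos and Luo [5] showed by spectral factorization that the SDR is then exact for a uniform linear array. Their argument needs a one-dimensional array and freely adjustable amplitudes. Many current arrays are planar, and analog beamformers and reflecting surfaces control only phases, often with one bit per element. Designs for multicasting and beam shaping with such arrays are being actively developed [6]–[10], and constant-factor guarantees for discrete phases are available for one user [11]. For arbitrary user locations and path losses, however, it has to our knowledge remained open whether the loss stays bounded as the system grows.

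Two special cases of the one-bit question are well known in harmonic analysis. The first is equal coverage of all directions, which asks for a ±1 polynomial of length $N$ whose modulus is everywhere of order $\sqrt N$. Littlewood's conjecture that these exist was proved by Balister, Bollobás, Morris, Sahasrabudhe and Tiba [12], and an ultraflat version has recently been announced [13]. The second allows unequal demands, but only at the $N$ discrete Fourier transform (DFT) directions. There, the theorem of de Leeuw, Kahane and Katznelson [14], also proved by Nazarov [15], supplies bounded weights. It gives no control between those directions, where the pattern may have nulls.

This paper answers the general question. We first show that, with unrestricted weights on a $d$-dimensional array, beamforming loses at most a factor $3^d$. The proof combines convex duality with the majorant principle of Wiener and Montgomery [16], [17].

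The main contribution is the one-bit case. We show that an arbitrary demand on the continuum of directions can be met by ±1 weights, up to a constant, whenever it can be met by a fully digital array of the same total power. We start from a flat polynomial of [12] and multiply it by a zero-free function that is large where more gain is needed. The multiplier is built from factors $1\pm \mathrm i a$ with $a$ real, as in the complex Riesz products of Salem and Zygmund [18]. Oversized coefficients are clipped and the damage is repaired iteratively, an idea taken from [14]. The new step is a multiscale choice of the factors that keeps the phase slowly varying through all the repairs, so that no null is created. Discrepancy theory [19], [20] then rounds the weights.

Section II states the problem. Sections III and IV treat unrestricted and one-bit weights, respectively. Section V gives examples that delimit the results, and Section VI concludes.

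We write $e(x)=\exp(2\pi\mathrm i x)$, $x_+=\max\{x,0\}$ and $\mathbb T=\mathbb R/\mathbb Z$, and $|x|_{\mathbb T}$ is the distance from $x$ to the nearest integer. Unmarked integrals are over $\mathbb T^d$, which has measure one. Vector norms $\|\cdot\|_p$ are unnormalized, and $\|f\|_\infty$ is the supremum of $|f|$. The letter $C$ denotes a positive constant that depends only on $d$ and may change between occurrences.

## II. Background and Problem Statement

### A. Linear Arrays: A Review

We set up the model for a uniform $N_1\times\cdots\times N_d$ array, so that $d=1$ is the linear case and $d=2$ the planar case. Let
$$N=\prod_{s=1}^d N_s,\qquad \mathcal I=\prod_{s=1}^d\{0,\dots,N_s-1\}.$$
A direction is described by its spatial frequency $\theta\in\mathbb T^d$, with steering vector $\mathbf a(\theta)=(e(-n\cdot\theta))_{n\in\mathcal I}$. The patterns of a weight vector $\mathbf w$ and of a covariance $\mathbf W\succeq\mathbf 0$ are
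$$f_{\mathbf w}(\theta)=\mathbf a(\theta)^H\mathbf w=\sum_{n\in\mathcal I}w_n\,e(n\cdot\theta),\qquad p_{\mathbf W}(\theta)=\mathbf a(\theta)^H\mathbf W\mathbf a(\theta).$$

User $k$ has channel $\sqrt{\beta_k}\,\mathbf a(\psi_k)$, with $\beta_k>0$, and unit-variance Gaussian noise. Under a total power limit $P$, the multicast capacity is $\log_2(1+\mathrm{SNR}^\star)$ [2], where
$$\mathrm{SNR}^\star=\max_{\mathbf W\succeq\mathbf 0,\ \mathrm{Tr}(\mathbf W)\le P}\ \min_{k=1,\dots,K}\ \beta_k\,p_{\mathbf W}(\psi_k).\tag{1}$$
Restricting (1) to $\mathbf W=\mathbf w\mathbf w^H$ gives the beamforming optimum $\mathrm{SNR}_{\rm BF}$. When $d=1$, the Fejér–Riesz theorem writes every $p_{\mathbf W}$ as $|f_{\mathbf w}|^2$ with $\|\mathbf w\|_2^2=\mathrm{Tr}(\mathbf W)$. Hence $\mathrm{SNR}_{\rm BF}=\mathrm{SNR}^\star$ [5].

### B. Planar Arrays and One-Bit Weights

The factorization already fails for a $2\times2$ array. Consider the pattern $|1+e(\theta_1)|^2+|1+e(\theta_2)|^2$, whose covariance has trace 4. If $|f_{\mathbf w}|^2$ dominated it with $\|\mathbf w\|_2^2\le4$, integration would force equality. Comparing coefficients gives $w_{11}\bar w_{00}=w_{10}\bar w_{01}=0$. Then $|f_{\mathbf w}|$ depends on only one variable, a contradiction.

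A one-bit beamformer transmits a Gaussian-coded scalar stream through the weights $\sqrt{P/N}\,\mathbf w$, where $\mathbf w\in\{\pm1\}^{\mathcal I}$. Its optimum is
$$\mathrm{SNR}_{\pm}=\max_{\mathbf w\in\{\pm1\}^{\mathcal I}}\ \min_{k=1,\dots,K}\ \frac PN\,\beta_k\,|f_{\mathbf w}(\psi_k)|^2 .\tag{2}$$
We have $\mathrm{SNR}_\pm\le\mathrm{SNR}_{\rm BF}\le\mathrm{SNR}^\star$. The problem is to decide whether these quantities are within constant factors of one another, uniformly in the array size, $K$, $\psi_k$ and $\beta_k$.

## III. Beamforming with Unrestricted Weights

Since $p_{\mathbf W}$ cannot be factored, we look for a real polynomial lying above $\sqrt{p_{\mathbf W}}$. This is a convex problem, and its value can be bounded through its multipliers. Let $M_s=\lfloor (N_s-1)/2\rfloor$ and $\mathcal J=\prod_s\{-M_s,\dots,M_s\}$. We need the following vector form of the majorant principle [16, Ch. 7].

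**Lemma 1.** *For finitely many points $\vartheta_l\in\mathbb T^d$, numbers $\nu_l\ge0$ and complex unit vectors $\boldsymbol\xi_l$,*
$$\sum_{n\in\mathcal I}\Big\|\sum_l\nu_l\,e(-n\cdot\vartheta_l)\boldsymbol\xi_l\Big\|_2^2\le3^d\sum_{n\in\mathcal J}\Big|\sum_l\nu_l\,e(-n\cdot\vartheta_l)\Big|^2 .$$

*Proof:* Let $h(n)=\prod_s(1-|n_s|/(M_s+1))_+$. The Fejér kernel $\Phi(\theta)=\sum_nh(n)e(n\cdot\theta)$ is nonnegative. For every $m\in\mathbb Z^d$, expanding the square gives
$$\sum_nh(n-m)\Big\|\sum_l\nu_le(-n\cdot\vartheta_l)\boldsymbol\xi_l\Big\|_2^2\le\sum_{l,l'}\nu_l\nu_{l'}\Phi(\vartheta_l-\vartheta_{l'})=\sum_nh(n)\Big|\sum_l\nu_le(-n\cdot\vartheta_l)\Big|^2 .$$
The function $h$ is at most one and vanishes outside $\mathcal J$. Its $3^d$ translates with $m_s\in\{0,M_s+1,2M_s+2\}$ sum to one on $\mathcal I$. Adding the corresponding inequalities proves the lemma. ∎

**Theorem 1.** *For every $\mathbf W\succeq\mathbf 0$ there is $\mathbf w\in\mathbb C^{\mathcal I}$ with $\|\mathbf w\|_2^2\le3^d\,\mathrm{Tr}(\mathbf W)$ and $|f_{\mathbf w}|^2\ge p_{\mathbf W}$ on $\mathbb T^d$. Consequently, $\mathrm{SNR}_{\rm BF}\ge3^{-d}\,\mathrm{SNR}^\star$.*

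*Proof:* Let $g$ minimize $\int g^2$ among real trigonometric polynomials with frequencies in $\mathcal J$ that satisfy $g\ge\sqrt{p_{\mathbf W}}$. A large constant is strictly feasible. The Karush–Kuhn–Tucker conditions of this convex semi-infinite program therefore give finitely many active points $\vartheta_l$ and multipliers $\nu_l\ge0$ such that
$$\hat g(n)=\sum_l\nu_le(-n\cdot\vartheta_l),\qquad n\in\mathcal J .$$
Thus $\int g^2=\sum_l\nu_lg(\vartheta_l)=\sum_l\nu_l\sqrt{p_{\mathbf W}(\vartheta_l)}$.

Let $\mathbf c_n^T$ be the rows of $\mathbf W^{1/2}$. Then $\sqrt{p_{\mathbf W}(\theta)}=\|\sum_ne(n\cdot\theta)\mathbf c_n\|_2$ and $\sum_n\|\mathbf c_n\|_2^2=\mathrm{Tr}(\mathbf W)$. Choose unit vectors $\boldsymbol\xi_l$ with $\sqrt{p_{\mathbf W}(\vartheta_l)}=\boldsymbol\xi_l^H\sum_ne(n\cdot\vartheta_l)\mathbf c_n$. The Cauchy–Schwarz inequality and Lemma 1 give
$$\int g^2=\sum_{n\in\mathcal I}\Big(\sum_l\nu_le(-n\cdot\vartheta_l)\boldsymbol\xi_l\Big)^H\mathbf c_n\le\Big(3^d\,\mathrm{Tr}(\mathbf W)\int g^2\Big)^{1/2}.$$
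Take for $\mathbf w$ the coefficients of $g$, shifted by $(M_1,\dots,M_d)$ into $\mathcal I$. ∎

For planar arrays, beamforming is thus within $\log_2 9<3.2$ bits per channel use of capacity, for any number of users.

## IV. Beamforming with One-Bit Weights

The weights of Theorem 1 may have very unequal amplitudes, so they cannot simply be quantized. We use a different construction. The first subsection reformulates the problem, the second solves it with real weights close to ±1, and the third rounds those weights. Throughout, $N_s\ge3$ for every $s$.

### A. A Lower-Envelope Formulation

Let $\mathbf D=\mathrm{diag}(1/N_1,\dots,1/N_d)$. Partition $\mathbb T^d$ into the $N$ resolution cells $Q_j=\mathbf D(j+[0,1)^d)$, $j\in\mathcal I$, with centers $\theta_j$. The following standard large-sieve bound limits what any transmitter can deliver to these cells.

**Lemma 2.** *For every $\mathbf W\succeq\mathbf 0$,*
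$$\sum_{j\in\mathcal I}\ \sup_{Q_j}p_{\mathbf W}\le e^{\pi d}N\,\mathrm{Tr}(\mathbf W).$$

*Proof:* By an eigendecomposition, it suffices to take $\mathbf W=\mathbf w\mathbf w^H$. For a multi-index $\alpha$, let
$$w_n^{(\alpha)}=w_n\prod_s\Big(\frac{n_s-(N_s-1)/2}{N_s}\Big)^{\alpha_s},$$
so that $\|\mathbf w^{(\alpha)}\|_2\le2^{-|\alpha|}\|\mathbf w\|_2$. After a unimodular factor is removed, Taylor expansion at $\theta_j$ gives
$$\sup_{Q_j}|f_{\mathbf w}|\le\sum_\alpha\frac{\pi^{|\alpha|}}{\alpha!}\,|f_{\mathbf w^{(\alpha)}}(\theta_j)| .$$
The DFT identity $\sum_j|f_{\mathbf u}(\theta_j)|^2=N\|\mathbf u\|_2^2$ and Minkowski's inequality bound the $\ell_2$ norm over $j$ by $e^{\pi d/2}\sqrt N\|\mathbf w\|_2$. ∎

It is therefore enough to solve the following problem. Given
$$b_j\ge0\quad(j\in\mathcal I),\qquad\sum_jb_j^2\le N^2,\tag{3}$$
find signs for which $|f_{\mathbf w}|$ is at least a constant times $b_j$ on the whole of each $Q_j$.

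### B. The Problem with Real Weights

Our starting point is the following published result.

**Fact 1** ([12, Thm. 1.1]). *There are constants $\Delta_0>\delta_0>0$ such that, for every $n\ge2$, some polynomial of degree $n$ with all coefficients in $\{\pm1\}$ has modulus between $\delta_0\sqrt n$ and $\Delta_0\sqrt n$ on the unit circle.*

Fix $\gamma\in(0,1/8]$. Let $L_s=\lfloor\gamma N_s\rfloor$ and $\mathcal I_0=\prod_s\{L_s,\dots,N_s-1-L_s\}$. Then $|\mathcal I\setminus\mathcal I_0|\le2d\gamma N$, and $N_s-2L_s-1\ge\max\{2,N_s/2\}$. A tensor product of polynomials from Fact 1 gives a vector $\mathbf v$, equal to ±1 on $\mathcal I_0$ and zero elsewhere, with
$$\delta\sqrt N\le|f_{\mathbf v}|\le\Delta\sqrt N .\tag{4}$$
Here $\delta=(\delta_0/\sqrt2)^d$ and $\Delta=\Delta_0^d$ do not depend on $\gamma$.

We wish to multiply $f_{\mathbf v}$ by a function $G$, and must first smooth $G$ so that the product fits the array. Following Ingham [21], let $\kappa$ be the even probability density on $\mathbb R^d$ proportional to
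$$\prod_{s=1}^d\prod_{l\ge1}\mathrm{sinc}^2\big(\tfrac\gamma2\,l^{-5/4}y_s\big),\qquad\mathrm{sinc}(y)=\frac{\sin y}y .$$
Since $\sum_ll^{-5/4}<2\pi$, the transform $\int_{\mathbb R^d}\kappa(y)e(-\xi\cdot y)\,dy$ vanishes outside $[-\gamma,\gamma]^d$. Counting the factors whose argument exceeds 2 in magnitude shows that $\kappa(y)=O(\exp(-a\|y\|_\infty^{4/5}))$ for some $a>0$. Define
$$(SG)(\theta)=\int_{\mathbb R^d}\kappa(y)\,G(\theta-\mathbf Dy)\,dy .$$
The frequencies of $SG$ satisfy $|n_s|\le L_s$. Hence there is a linear map $T$ from continuous functions to $\mathbb C^{\mathcal I}$ with
$$f_{TG}=f_{\mathbf v}\cdot SG,\qquad T1=\mathbf v,\qquad\|TG\|_\infty\le\Delta\sqrt N\int|G| .\tag{5}$$
Call $G$ *conjugate-symmetric* if $G(-\theta)=\overline{G(\theta)}$. In that case $TG$ is real.

To measure how fast functions vary, we use the metrics
$$\rho(\theta,\theta')=\max_sN_s|\theta_s-\theta_s'|_{\mathbb T},\qquad\omega_R(\theta,\theta')=d\ln\Big(1+\frac{\rho(\theta,\theta')}R\Big),\quad R\ge1 .$$
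The first key result raises the modulus of $G$ by a prescribed factor. Its cost in the weights depends only on the energy in the region that is raised.

**Proposition 1.** *Let $R\ge1$, and let $G$ be continuous and conjugate-symmetric. Let $x:\mathbb T^d\to[0,\infty)$ be even, with $|x(\theta)-x(\theta')|\le2\omega_R(\theta,\theta')$. Then there is an odd real function $\phi$ such that $\zeta=x+\mathrm i\phi$ satisfies*
$$|\zeta(\theta)-\zeta(\theta')|\le C_1\sqrt{\rho(\theta,\theta')/R},\tag{6}$$
$$\|T(Ge^\zeta-G)\|_4\le C_1N^{1/4}R^{d/2}\Big(\int_{\{x>0\}}|Ge^\zeta|^2\Big)^{1/2},\tag{7}$$
*where $C_1$ depends only on $d$.*

The proof is in Appendix A. Inequality (7) keeps most weight changes small, but a few may be large. We clip those, regard the pattern of the clipped-off part as a new demand, and apply Proposition 1 again at twice the scale. The size of the demand is essentially squared at each stage, while the bounds (6) are summable. Appendix B carries this out and proves the following.

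**Proposition 2.** *For each $\gamma\in(0,1/8]$ there is $\varepsilon\in(0,1]$, depending only on $d$ and $\gamma$, with the following property. For all numbers satisfying (3), there is $\mathbf u\in\mathbb R^{\mathcal I}$ with $\|\mathbf u-\mathbf v\|_\infty\le\gamma$ and*
$$|f_{\mathbf u}(\theta)|\ge\tfrac38\,\delta\max\{\sqrt N,\varepsilon b_j\},\qquad\theta\in Q_j,\ j\in\mathcal I .$$

### C. The Problem with One-Bit Weights

Rounding a general vector to signs causes a pattern error of order $\sqrt N$, which could cancel the lower bound. The vector of Proposition 2 is already close to signs in most entries, and for such vectors the error is smaller.

**Lemma 3.** *Let $\eta>0$, and suppose that $\mathbf u\in[-1,1]^{\mathcal I}$ satisfies $\sum_n(1-|u_n|)\le\eta N$. Then some $\mathbf w\in\{\pm1\}^{\mathcal I}$ satisfies $\|f_{\mathbf w}-f_{\mathbf u}\|_\infty\le C_2\eta^{1/4}\sqrt N$, where $C_2$ depends only on $d$.*

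The proof is in Appendix C. We can now prove the main result.

**Theorem 2.** *For every $d\ge1$ there is $c_d>0$ with the following property. For all $N_1,\dots,N_d\ge3$ and all numbers satisfying (3), there is $\mathbf w\in\{\pm1\}^{\mathcal I}$ such that*
$$|f_{\mathbf w}(\theta)|^2\ge c_d\max\{N,b_j^2\}\qquad\text{for every }j\in\mathcal I\text{ and every }\theta\in Q_j .$$

*Proof:* Choose $\gamma\in(0,1/8]$, depending only on $d$, so that $C_2((2d+2)\gamma)^{1/4}\le\delta/12$. Take $\mathbf u$ from Proposition 2, and put $\mathbf u'=\mathbf u/(1+\gamma)\in[-1,1]^{\mathcal I}$. On $\mathcal I_0$ we have $1-|u_n'|\le2\gamma$, so
$$\sum_n(1-|u'_n|)\le(2d+2)\gamma N .$$
Moreover, $|f_{\mathbf u'}|\ge\frac13\delta\max\{\sqrt N,\varepsilon b_j\}$ on $Q_j$. By Lemma 3, rounding $\mathbf u'$ changes the pattern by at most $\delta\sqrt N/12$. The theorem follows with $c_d=(\delta\varepsilon/4)^2$. ∎

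Condition (3) is also necessary up to a constant. By Lemma 2, if any complex vector of squared norm $N$ reaches the level $b_j$ at even one point of each $Q_j$, then $\sum_jb_j^2\le e^{\pi d}N^2$.

**Corollary 1.** *For every $\mathbf W\succeq\mathbf 0$ with $\mathrm{Tr}(\mathbf W)\le N$, there is $\mathbf w\in\{\pm1\}^{\mathcal I}$ with $|f_{\mathbf w}|^2\ge c_de^{-\pi d}\,p_{\mathbf W}$ on $\mathbb T^d$.*

*Proof:* Apply Theorem 2 with $b_j^2=e^{-\pi d}\sup_{Q_j}p_{\mathbf W}$. These numbers satisfy (3) by Lemma 2. ∎

**Corollary 2.** *Let $\chi_j=\max\{1/\beta_k:\psi_k\in Q_j\}$, with $\chi_j=0$ for an empty cell, and let $\chi=\sum_j\chi_j$. Then*
$$c_d\,\frac{PN}{\chi}\le\mathrm{SNR}_\pm\le\mathrm{SNR}_{\rm BF}\le\mathrm{SNR}^\star\le e^{\pi d}\,\frac{PN}\chi .$$
*In particular, one-bit beamforming is within $\log_2(e^{\pi d}/c_d)$ bits per channel use of the multicast capacity.*

*Proof:* An optimal $\mathbf W$ in (1) has $\sup_{Q_j}p_{\mathbf W}\ge\chi_j\,\mathrm{SNR}^\star$. Summing over $j$ and using Lemma 2 gives the last inequality. For the first, apply Theorem 2 with $b_j^2=N^2\chi_j/\chi$ and substitute into (2). ∎

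To summarize, the one-bit optimum and the SDR have the same order. That order is determined by the weakest user in each resolution cell.

## V. Examples

The following examples show that three natural strengthenings of the results are false.

### A. An Axis with Two Elements

Suppose that $N_1=2$ and that all weights have modulus one. Write $f_{\mathbf w}(\theta)=g_0(\theta')+e(\theta_1)g_1(\theta')$, where $\theta'=(\theta_2,\dots,\theta_d)$. By Parseval's identity, $|g_0|^2-|g_1|^2$ has mean zero, so it vanishes at some $\theta'$. A suitable $\theta_1$ then gives $f_{\mathbf w}(\theta)=0$. Thus Theorem 2 fails for $N_s=2$, even with continuous phases. An axis with $N_s=1$ can simply be deleted.

### B. Two Propagation Paths

Let $d=1$ and $N\ge3$. For each pair $0\le j<j'<N$, introduce a user with channel $\mathbf a(j/N)-\mathbf a(j'/N)$. The covariance $(P/N)\mathbf I$ gives every user SNR $2P$.

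For any $\mathbf w$ with $\|\mathbf w\|_2^2\le P$, at least $N/2$ of the values $f_{\mathbf w}(j/N)$ lie in the disc of radius $\sqrt{2P}$ about zero. If their minimum separation is $\sigma$, then $\sigma\le2\sqrt{2P}$, and comparing areas gives $(N/2)(\sigma/2)^2\le8P$. Some user therefore has SNR at most $64P/N$. With two paths per user, the loss is unbounded even for unrestricted weights on a linear array.

### C. Simultaneous Sidelobe Control

For $d=1$, there are no constants $c,c'>0$ such that every $\mathbf W\succeq\mathbf 0$ of trace $N$ admits signs with
$$c\,p_{\mathbf W}\le|f_{\mathbf w}|^2\le c'(p_{\mathbf W}+N).$$
To see this, take $N>3^L$ and $\vartheta_l=3^l/N$ for $0\le l<L$. Let $\mathbf W$ be the average of the $2L$ matrices $\mathbf a(\pm\vartheta_l)\mathbf a(\pm\vartheta_l)^H$. Its pattern equals $N^2/(2L)$ at $\pm\vartheta_l$ and vanishes at the other DFT directions. The sums $\sum_l\epsilon_l\vartheta_l$ with $\epsilon_l\in\{0,\pm1\}$ are distinct DFT directions. Hence the nonnegative numbers
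$$\varrho_n=\prod_l\big(1+\cos(2\pi n\vartheta_l-\arg f_{\mathbf w}(\vartheta_l))\big)$$
sum to $N$. Expanding the product, the two assumed bounds would give
$$N\ge\sum_nw_n\varrho_n\ge\sum_l|f_{\mathbf w}(\vartheta_l)|-2^L\sqrt{c'N}\ge N\sqrt{cL/2}-2^L\sqrt{c'N}.$$
This is false for fixed $L>2/c$ and large $N$.

## VI. Conclusion and Discussion

We have shown that, in line-of-sight multicasting, neither a planar geometry nor one-bit weights cost more than a constant factor in SNR relative to capacity-achieving transmission.

The one-bit result applies to every phase alphabet that contains ±1. It also applies to a reflecting surface illuminated by a plane wave, since the incident phases only translate $\theta$. Because Corollary 1 is pointwise, it can be integrated against any angular power spectrum. The same signs therefore give the same guarantee for the average SNR of users with angular spread.

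Two limitations should be noted. The constant $c_d$ produced by our proof is extremely small, so Theorem 2 establishes a scaling law and not a practical link budget. It is also an existence result, and we have not analyzed the complexity of computing the signs. The best constants in Theorems 1 and 2, and an efficient design with a comparable guarantee, remain open.

## Appendix

### A. Proof of Proposition 1

**Step 1: Layers and partitions.** Split $x$ into the layers $x_m=\min\{d,(x-md)_+\}$, $m\ge0$. Only finitely many are nonzero, and
$$\sum_{m'\ge m}x_{m'}=(x-md)_+ .\tag{8}$$

For layer $m$, let $\mu_s\in\{1,2,4,\dots\}$ be the largest power of two not exceeding $\max\{1,N_s/(2^mR)\}$. For $q\in\prod_s(\mathbb Z/\mu_s\mathbb Z)$, define
$$\Lambda_{m,q}(\theta)=\prod_{s:\,\mu_s\ge2}\big(1-\mu_s|\theta_s-q_s/\mu_s|_{\mathbb T}\big)_+,\qquad U_{m,q}=\{\Lambda_{m,q}>0\}.$$
The *color* of $q$ is the list of parities of those $q_s$ with $\mu_s\ge2$. Call $q$ *fixed* if $q=-q$. The following properties are immediate from the definition.

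1. We have $\sum_q\Lambda_{m,q}=1$ and $\Lambda_{m,-q}(\theta)=\Lambda_{m,q}(-\theta)$. At most $2^d$ terms of the sum are nonzero at any point.
2. We have $|\Lambda_{m,q}(\theta)-\Lambda_{m,q}(\theta')|\le d\,\rho(\theta,\theta')/(2^mR)$.
3. The measure of $U_{m,q}$ is at most $(4\cdot2^mR)^d/N$.
4. Sets $U_{m,q}$ of the same color are disjoint, and $q$ and $-q$ have the same color. There are at most $2^d$ colors and at most $2^d$ fixed indices.

Put $y_{m,q}=x_m\Lambda_{m,q}$ and $\alpha(y)=\arccos(e^{-y})$. We take
$$\phi=\sum_{m,q}\epsilon_{m,q}\,\alpha(y_{m,q}),$$
where $\epsilon_{m,q}=0$ for fixed $q$, and $\epsilon_{m,q}=-\epsilon_{m,-q}\in\{\pm1\}$ otherwise. Then $\phi$ is odd. Also $e^\zeta=\prod_{m,q}h_{m,q}$, where
$$h_{m,q}=\begin{cases}e^{y_{m,q}},&q\text{ fixed},\\[2pt]1+\mathrm i\,\epsilon_{m,q}\sqrt{e^{2y_{m,q}}-1},&\text{otherwise}.\end{cases}\tag{9}$$
In both cases $|h_{m,q}|=e^{y_{m,q}}$ and $|h_{m,q}-1|\le e^{y_{m,q}}$, and $h_{m,q}=1$ wherever $y_{m,q}=0$.

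**Step 2: Every choice of signs satisfies (6).** Fix $\theta,\theta'$, and write
$$\tau=\rho(\theta,\theta')/R,\qquad a=|x(\theta)-x(\theta')|,\qquad a_m=|x_m(\theta)-x_m(\theta')| .$$
Then $a\le2d\ln(1+\tau)\le2d\min\{\tau,\sqrt\tau\}$. We have $\sum_ma_m=a$, and at most $a/d+2$ of the $a_m$ are nonzero. By the Cauchy–Schwarz inequality,
$$\sum_m\sqrt{a_m}\le\sqrt{a(a/d+2)}\le C\sqrt\tau .$$
Since $\alpha'(y)=(e^{2y}-1)^{-1/2}\le(2y)^{-1/2}$, we have $|\alpha(y)-\alpha(y')|\le\sqrt{2|y-y'|}$. Properties 1 and 2 now give
$$|\phi(\theta)-\phi(\theta')|\le2^{d+1}\sum_m\sqrt{2(a_m+d^2\,2^{-m}\tau)}\le C\sqrt\tau .$$
Together with the bound on $a$, this proves (6).

**Step 3: Some choice of signs satisfies (7).** Let $A^2=\int_{\{x>0\}}|Ge^\zeta|^2$, which does not depend on the signs. Multiply $G$ by the factors (9) one color at a time, taking the layers in *decreasing* order of $m$.

Consider one color of layer $m$, and let $\widetilde G$ be the product before this color is included. By property 4, the increment is $\sum_q\widetilde G\,(h_{m,q}-1)$, summed over that color. The $q$th term vanishes outside $U_{m,q}\cap\{x>md\}$. On this set, (8) gives
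$$|\widetilde G\,(h_{m,q}-1)|\le|\widetilde G|\,e^{y_{m,q}}\le|G|\,e^{x-md}=e^{-md}\,|Ge^\zeta| .$$

For fixed $q$, let $\mathbf z_q=T(\widetilde G(h_{m,q}-1))$. For other $q$, write $T(\widetilde G(h_{m,q}-1))=\epsilon_{m,q}\mathbf z_q$. In both cases $\mathbf z_q$ does not depend on the signs of the current color. We apply (5), the Cauchy–Schwarz inequality, and properties 3 and 4. For every $n\in\mathcal I$, they give
$$\sum_q|z_{q,n}|^2\le\sigma_m^2,\qquad\sigma_m=\Delta\,(4R)^{d/2}\,(\sqrt2/e)^{md}A .$$

The fixed indices contribute at most $2^{d/2}\sigma_m$ to each entry of the increment. The other indices contribute $\sum\epsilon_{m,q}(z_{q,n}-z_{-q,n})$, with one term for each pair $\{q,-q\}$. For independent uniform signs on the pairs, this sum has fourth absolute moment at most $3(2\sigma_m^2)^2$. Summing over $n$ shows that some choice of signs makes the $\ell_4$ norm of the whole increment at most $CN^{1/4}\sigma_m$. Fix that choice and proceed to the next color.

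Finally, add the bounds over colors and layers. Since $\sqrt2/e<1$, the series converges and (7) follows. ∎

### B. Proof of Proposition 2

If all $b_j$ vanish, take $\mathbf u=\mathbf v$. Assume otherwise. Call a real function $\lambda$ *$R$-regular* if $|\lambda(\theta)-\lambda(\theta')|\le\omega_R(\theta,\theta')$ for all $\theta,\theta'$. Maxima and infima of $R$-regular functions, when finite, are $R$-regular.

**Step 1: Envelopes and scales.** Given numbers $a_j\ge0$, not all zero, define their envelope at scale $R$ by
$$B(\theta)=2^d\max_{j,\pm}\ a_j\big(1+\rho(\theta,\pm\theta_j)/R\big)^{-d}.$$
Then $B$ is even, $\ln B$ is $R$-regular, and $B\ge a_j$ on $Q_j$. Bounding the maximum in $B^2$ by a sum gives
$$\int B^2\le\frac CN\sum_ja_j^2\int_{\mathbb R^d}\Big(1+\frac{\|y\|_\infty}R\Big)^{-2d}dy\le\frac{CR^d}N\sum_ja_j^2 .\tag{10}$$

By the decay of $\kappa$ and dominated convergence, there is $R_0\ge1$, depending only on $d$ and $\gamma$, such that
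$$\int_{\mathbb R^d}\kappa(y)\Big(\exp\big(3C_1\sqrt{\|y\|_\infty/R_0}\big)-1\Big)dy\le\frac12 .\tag{11}$$
Set $R_t=2^tR_0$.

**Step 2: The iteration.** Start with $G_0=1$ and $\lambda_0=0$. Let $B_1$ be the envelope at scale $R_1$ of the numbers $\varepsilon b_j/\sqrt N$, where $\varepsilon$ will be chosen in Step 3.

At stage $t\ge1$, we have an even $R_{t-1}$-regular function $\lambda_{t-1}$ and an envelope $B_t$ at scale $R_t$. Define
$$\lambda_t^-(\theta)=\min_{\theta'}\big[\lambda_{t-1}(\theta')+\omega_{R_t}(\theta,\theta')\big],\qquad\lambda_t=\max\{\lambda_t^-,\ln B_t\},\qquad x_t=\lambda_t-\lambda_t^- .$$
Both $\lambda_t^-$ and $\lambda_t$ are even and $R_t$-regular. Since $\omega_{R_{t-1}}-\omega_{R_t}\le d\ln2$,
$$0\le\lambda_{t-1}-\lambda_t^-\le d\ln2 .\tag{12}$$
Apply Proposition 1 to $G_{t-1}$, $x_t$ and $R_t$, obtaining $\zeta_t$. Put
$$G_t=G_{t-1}e^{\zeta_t},\qquad\mathbf z_t=T(G_t-G_{t-1}).$$
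The function $G_t$ is conjugate-symmetric, so $\mathbf z_t$ is real.

Clip each entry of $\mathbf z_t$ to $[-\gamma2^{-t},\gamma2^{-t}]$, and let $\mathbf r_t$ be $\mathbf z_t$ minus the clipped vector. If $\mathbf r_t=\mathbf 0$, stop. Otherwise, let $B_{t+1}$ be the envelope at scale $R_{t+1}$ of the numbers
$$\frac{2^{t+3}}{\delta\sqrt N}\,\sup_{Q_j}|f_{\mathbf r_t}| .\tag{13}$$

The moduli $|G_t|$ are at least one and are nondecreasing in $t$. Telescoping gives
$$\ln|G_t|=\sum_{i=1}^tx_i=\lambda_t+\sum_{i=1}^t(\lambda_{i-1}-\lambda_i^-).$$
Also $\lambda_t\ge\ln B_t$, with equality wherever $x_t>0$. By (12),
$$|G_t|\ge B_t\ \text{ on }\mathbb T^d,\qquad|G_t|\le2^{dt}B_t\ \text{ on }\{x_t>0\}.\tag{14}$$

**Step 3: The iteration stops.** Let $E_t=(\int B_t^2)^{1/2}$. From (7) and (14),
$$\|\mathbf z_t\|_4\le C_1N^{1/4}R_t^{d/2}\,2^{dt}E_t .$$
Each entry of $\mathbf r_t$ satisfies $|r_{t,n}|\le2^tz_{t,n}^2/\gamma$, so $\|\mathbf r_t\|_2\le2^t\|\mathbf z_t\|_4^2/\gamma$. Applying (10) and Lemma 2 to (13) gives
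$$E_{t+1}\le C\,R_{t+1}^{d/2}\,2^t\,\|\mathbf r_t\|_2/\sqrt N .$$
Hence there is $\Gamma\ge4$, depending only on $d$ and $\gamma$, such that at every stage
$$\|\mathbf z_t\|_4\le\Gamma^tN^{1/4}E_t,\qquad E_{t+1}\le\Gamma^tE_t^2 .$$

By (3) and (10), $E_1\le CR_1^{d/2}\varepsilon$. Choose $\varepsilon\in(0,1]$, depending only on $d$ and $\gamma$, so that $E_1\le\Gamma^{-4}$. Induction gives $E_t\le\Gamma^{-2t-2}$, and therefore $\|\mathbf z_t\|_\infty\le N^{1/4}4^{-t}$. For large $t$ this is at most $\gamma2^{-t}$. Thus $\mathbf r_{t^\star}=\mathbf 0$ at some finite stage $t^\star$.

**Step 4: The final weights.** Write $G=G_{t^\star}$ and set
$$\mathbf u=\mathbf v+\sum_{t\le t^\star}(\mathbf z_t-\mathbf r_t)=TG-\sum_{t<t^\star}\mathbf r_t .$$
This vector is real, and $\|\mathbf u-\mathbf v\|_\infty\le\gamma\sum_t2^{-t}\le\gamma$.

We have $G=e^Z$ with $Z=\sum_t\zeta_t$. Since $\sum_{t\ge1}2^{-t/2}<3$, inequality (6) gives
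$$|Z(\theta-\mathbf Dy)-Z(\theta)|\le3C_1\sqrt{\|y\|_\infty/R_0}.$$
Using $|e^z-1|\le e^{|z|}-1$ and (11), we obtain $|SG-G|\le|G|/2$. Hence, by (4) and (5),
$$|f_{TG}|\ge\tfrac12\,\delta\sqrt N\,|G| .$$
For $t<t^\star$, (13) and (14) give
$$|f_{\mathbf r_t}|\le2^{-t-3}\delta\sqrt N\,B_{t+1}\le2^{-t-3}\delta\sqrt N\,|G| .$$
These errors sum to at most $\frac18\delta\sqrt N\,|G|$, so $|f_{\mathbf u}|\ge\frac38\delta\sqrt N\,|G|$. Finally, $|G|\ge\max\{1,B_1\}$, and $B_1\ge\varepsilon b_j/\sqrt N$ on $Q_j$. ∎

### C. Proof of Lemma 3

We use Spencer's theorem [19] in the following form, which is a special case of [12, Cor. 4.2].

**Fact 2.** *Let $m\ge k\ge1$ and $\mathbf g_1,\dots,\mathbf g_m\in[-1,1]^k$. There is $\boldsymbol\epsilon\in\{\pm1\}^k$ such that, for all $i$,*
$$|\mathbf g_i^T\boldsymbol\epsilon|\le\big(14\sqrt{\ln(16m/k)}+30\big)\sqrt k .$$

Since $\ln y\le\sqrt y$, this bound is at most $58(mk)^{1/4}$.

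Consider the grid with spacing $1/(8dN_s)$ along axis $s$. For a polynomial $f$ with frequencies in $\mathcal I$, Bernstein's inequality gives $\|\partial_sf\|_\infty\le2\pi N_s\|f\|_\infty$. The value of $f$ at any point thus differs from its value at a nearest grid point by at most $(\pi/8)\|f\|_\infty$. It follows that $\|f\|_\infty$ is at most twice the maximum on the grid.

Apply Fact 2 to the real and imaginary parts at the grid points, with $m=2(8d)^dN$. For every $\mathcal A\subseteq\mathcal I$ and any prescribed signs $\sigma_n$, we obtain signs $\epsilon_n$ with
$$\Big\|\sum_{n\in\mathcal A}\epsilon_n\sigma_n\,e(n\cdot\theta)\Big\|_\infty\le C\,(N|\mathcal A|)^{1/4}.\tag{15}$$
After negating all $\epsilon_n$ if necessary, we may also assume that $\sum_{n\in\mathcal A}\epsilon_n\le0$.

We now round one binary digit at a time, as in [20]. Write $u_n=\sigma_n(1-2y_n)$ with $\sigma_n\in\{\pm1\}$ and $y_n\in[0,1/2]$, so that $\sum_ny_n\le\eta N$. Round each $y_n$ down to a multiple of $2^{-L}$. Take $L$ large enough that the pattern changes by at most $\eta^{1/4}\sqrt N$.

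For $l=L,L-1,\dots,1$, let $\mathcal A_l$ be the set of $n$ for which the current value of $2^ly_n$ is odd. On this set, replace $y_n$ by $y_n+2^{-l}\epsilon_n$, with the signs from (15). The new values are multiples of $2^{1-l}$ in $[0,1]$, and their sum does not increase. Consequently $|\mathcal A_l|\le2^l\eta N$ at every step.

At the end, each $y_n$ is 0 or 1, so $w_n=\sigma_n(1-2y_n)$ is a sign. The total change in the pattern is at most
$$\eta^{1/4}\sqrt N+\sum_{l\ge1}2^{1-l}\,C\,(2^l\eta N^2)^{1/4}\le C_2\,\eta^{1/4}\sqrt N .\qquad∎$$
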